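\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\de}{\backslash}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{\bf Graphs without large $K_{3,n}$-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the graphs that have no large $K_{3,n}$-minor, doing for $K_{3,n}$ what Ding did for $K_{2,n}$. The 3-connected ones are assembled from graphs of bounded genus and strips of width at most three, by a bounded number of rounds of substitution followed by restricted 3-sums. It follows that, for fixed $n$, every 5-connected graph $G$ with no $K_{3,n}$-minor can be drawn in a surface of bounded genus with at most one crossing per edge and has at most $4|G|+O(1)$ edges. If $G$ is 6-connected, its maximum degree is bounded.
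\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and {\it genus} always means Euler genus. A graph is {\it $H$-free} if it has no $H$-minor, and a class is $H$-free if all its members are.

Two earlier results show what sort of answer we are after. A connected $K_{1,n}$-free graph is a subdivision of a graph of bounded size (Robertson and Seymour; see \cite{Ding}). Ding \cite{Ding} proved that a 2-connected $K_{2,n}$-free graph is produced by boundedly many rounds of 2-sums from graphs that are close to outerplanar and from graphs of bounded size with fans and ladder-like strips attached. Both descriptions have converses: a graph with the stated structure is $K_{1,n'}$-free or $K_{2,n'}$-free, respectively, where $n'$ depends only on the bounds in the description.

We prove a two-sided theorem of this kind for $K_{3,n}$. This is the first nonplanar case, so tree-width is no longer bounded. Every graph of genus $g$ is $K_{3,2g+3}$-free, and $K_{3,n}$-free graphs are often studied as a generalization of graphs on a surface; see for instance \cite{CSYZ,ISW}. Our theorem says what else this class contains.

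For $n=3$ the answer is classical \cite{Hall}. For general $n$, the graph minor structure theorem \cite{GM16} gives a condition that is necessary but not sufficient, since one vertex added to a large grid can create a large $K_{3,n}$-minor. The closest results known to us are a decomposition theorem of Aprile et al.\ \cite{Aprile} for graphs with no rooted $K_{2,n}$-minor, and a theorem of Robertson and Seymour \cite{RS}. The latter, which we use, bounds the genus when $K_{3,n}$ is excluded together with all large 0-, 1- and 2-sums of Kuratowski graphs.

We first describe the building blocks. A {\it strip} of {\it width} $w\in\{2,3\}$ is a triple $(H,X,Y)$, where $H$ is a graph, $X$ and $Y$ are sets of $w$ vertices, and $H$ has $w$ disjoint paths from $X$ to $Y$. Such a set of paths is a {\it linkage}. The sets $X$ and $Y$ may intersect. Their vertices are the {\it corners}, and the other vertices form the {\it interior}. The {\it closure} is obtained from $H$ by adding a vertex $x^*$ with neighborhood $X$ and a vertex $y^*$ with neighborhood $Y$. A strip $(H,X_0,X_r)$ is the {\it concatenation} of strips $(H_i,X_{i-1},X_i)$, $1\le i\le r$, called its {\it links}, if $H=H_1\cup\dots\cup H_r$ and
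\[
V(H_1\cup\dots\cup H_i)\cap V(H_{i+1}\cup\dots\cup H_r)=X_i\qquad(1\le i<r).
\]
We single out four types of strips of width three. In these four definitions, edges with both ends in $X$ or both ends in $Y$ are disregarded.
\begin{enumerate}[itemsep=0pt,leftmargin=45pt]
\item[I.] The closure is planar.
\item[II.] Some vertex of $X\cap Y$ is isolated in $H$.
\item[III.] Every interior vertex has exactly three neighbors, these are corners, and no linkage has them on three different paths.
\item[IV.] There is an edge $xy$ with $x\in X$ and $y\in Y$ whose deletion makes the closure planar, and no component of $H\de\{x,y\}$ contains two vertices of $X$ or two vertices of $Y$.
\end{enumerate}
A concatenation of strips of these types is {\it tame}. For a class $\cG$, a {\it $\cG$-strip} is a concatenation of links whose graphs belong to $\cG$ and which either all have width two or all have one of the four types.

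To {\it add} a strip to a graph is to identify its corners with distinct vertices of that graph and suppress parallel edges. Different strips may use the same vertices. Let $\cA_m^0$ be the class of graphs of genus at most $m$. Let $\cA_m^{h+1}$ consist of the graphs obtained from a member of $\cA_m^0$ by adding at most $m$ $\cA_m^h$-strips, and put $\cA_m=\cA_m^m$. The recursion will be needed only for links of width two or of type II.

Next we describe the 3-sums. A {\it tree structure} of $G$ is a tree-decomposition $(T,\{V_t\})$ in which $|V_s\cap V_t|=3$ for every edge $st$ of $T$. Its {\it part} $G_t$ is obtained from $G[V_t]$ as follows: for each neighbor $s$ of $t$, make $V_s\cap V_t$ a triangle, and add a new vertex $z_s$, a {\it marker}, adjacent to the three vertices of this triangle. Suppose $t$ is an interior vertex of a path of $T$, with neighbors $r,s$ on the path. We call $t$ {\it wild} on this path unless
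\[
G_t(r,s)=(G_t\de\{z_r,z_s\},\ V_r\cap V_t,\ V_s\cap V_t)
\]
is a tame strip. Let $\cT_m$ be the class of graphs with a tree structure in which every part belongs to $\cA_m$ and every path has at most $m$ wild vertices. Here is our main result.

\begin{theorem}\label{thm:main}
A class $\cG$ of $3$-connected graphs is $K_{3,n}$-free for some $n$ if and only if $\cG\subseteq\cT_m$ for some $m$.
\end{theorem}

Nothing is lost by assuming 3-connectivity, because clique-sums of order at most two preserve $K_{3,n}$-freeness when $n\ge3$. With more connectivity, first the tree and then the recursion disappear. Let $\cA'_m$ consist of the graphs obtained from a graph of genus at most $m$ by adding at most $m$ strips of width three, each a concatenation of links that have type I or have empty interior.

\begin{corollary}\label{cor:conn}
{\rm(1)} A class of $4$-connected graphs is $K_{3,n}$-free for some $n$ if and only if it is contained in some $\cA_m$.

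{\rm(2)} A class of $5$-connected graphs is $K_{3,n}$-free for some $n$ if and only if it is contained in some $\cA'_m$.
\end{corollary}

\begin{corollary}\label{cor:app}
For every $n$ there is a number $c$ such that the following hold for every $K_{3,n}$-free graph $G$.

{\rm(1)} If $G$ is $5$-connected, then it can be drawn in a surface of genus at most $c$ with at most one crossing on each edge, and it has at most $4|G|+c$ edges. In particular, if its minimum degree is at least nine then $|G|\le 2c$.

{\rm(2)} If $G$ is $6$-connected, then its maximum degree is at most $c$.

{\rm(3)} If $G$ is $7$-connected, then $|G|\le c$.
\end{corollary}

Part (3) was announced earlier by B\"ohme, Kawarabayashi, Maharry and Mohar; see \cite{BKMM}. The edge bound in (1) corresponds to the bound $5|G|/2+c$ for 3-connected $K_{2,n}$-free graphs in \cite{CRS}. For large $n$ the numerical constants are best possible, as two families in $\cA'_1$ show. The strong product $C_\ell\boxtimes K_3$ is 6-connected and 8-regular. The graph $C_\ell\boxtimes K_2$ with a universal vertex added is 5-connected and has large maximum degree.

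Section 2 shows that tame strips are the ones that cannot contribute to a $K_{3,n}$-minor, and uses this to eliminate 3-separations. Section 3 collects three lemmas. In Section 4 we show that many almost disjoint nonplanar subgraphs force a long strip. Section 5 bounds the number of strips and the depth of the recursion, and Section 6 proves the converse and the corollaries. The form of Theorem \ref{thm:main} is modelled on \cite{Ding}. Section 2 uses Tutte's rerouting of bridges and the tripod argument of \cite{GM9}. The necklaces of Section 4, and the method of widening them along long jumps, are adapted from Geelen and Joeris \cite{GJ}.

Finally we fix some terminology. We write $|G|$ for the number of vertices of $G$. For a vertex set $C$, let $N(C)$ be the set of vertices outside $C$ with a neighbor in $C$, and let $N[C]=C\cup N(C)$. A set is {\it connected} if it induces a nonempty connected graph, and two disjoint sets are {\it adjacent} if an edge joins them. A 3-connected graph is {\it quasi-$4$-connected} if $|N(C)|\ge4$ whenever $|C|\ge2$ and at least two vertices lie outside $N[C]$. A {\it Kuratowski subgraph} is a subdivision of $K_5$ or $K_{3,3}$. An {\it $X$--$Y$ path} meets $X$ only in its first vertex and $Y$ only in its last. For a path $P$, we write $P[u,v]$ for the subpath between $u$ and $v$, with a round bracket when an end is omitted.

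We use Menger's theorem in its augmenting form: a set of disjoint $X$--$Y$ paths that is not of maximum size can be replaced by a set with one more path, whose ends include all the old ends. We also use the following form of the two paths theorem \cite{GM9,RST}. Let $v_1,\dots,v_k$ be distinct vertices of a graph in which every set of two or more other vertices has at least four neighbors. Then either the graph can be drawn in a disc with $v_1,\dots,v_k$ on the boundary in this order, or it has a {\it cross}. A cross is a pair of disjoint paths, with ends $v_a,v_c$ and $v_b,v_d$ for some $a<b<c<d$, that contain no other $v_i$. Throughout, $n\ge3$.

\section{Decomposing 3-connected graphs}

This section reduces the problem to quasi-4-connected graphs.

\begin{lemma}\label{lem:decomp}
Every $3$-connected $K_{3,n}$-free graph has a tree structure in which every part is quasi-$4$-connected and $K_{3,n}$-free, and every path has fewer than $n$ wild vertices.
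\end{lemma}

A strip $(H,X,Y)$ of width three is {\it noisy} if $H$ has three disjoint connected sets, each meeting both $X$ and $Y$, and a fourth connected set that is disjoint from them and adjacent to all three. We call the first three sets {\it poles} and the fourth a {\it leaf}. Otherwise the strip is {\it quiet}. The poles can always be taken to be the paths of a linkage. Equivalently, a strip is noisy if its closure has a $K_{3,3}$-minor in which $\{x^*\}$ and $\{y^*\}$ are branch sets on the same side.

A {\it separator} of a strip of width $w$ is a set of $w$ vertices that meets every $X$--$Y$ path. It has one vertex on each path of any linkage. A strip is {\it prime} if it has no separator other than $X$ and $Y$. Cutting repeatedly at separators expresses every strip as a concatenation of prime links, which we take to be induced subgraphs. Linkages of a concatenation restrict to linkages of its links, and linkages of the links can be joined end to end. Hence a concatenation is quiet if and only if all its links are quiet, and it has a $K_{3,n}$-minor if $n$ of its links are noisy.

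Suppose $|N(C)|=3$ and some component of $G[C]$ is adjacent to all three vertices of $N(C)$. To {\it reduce} $C$ is to replace it by one vertex $z$ with neighborhood $N(C)$, and to make $N(C)$ a triangle.

\begin{lemma}\label{lem:reduce}
Reducing a set preserves $K_{3,n}$-freeness. Reducing a set of interior vertices of a quiet strip gives a quiet strip.
\end{lemma}

\begin{proof}
Let $C_0$ be a component of $G[C]$ adjacent to all of $N(C)$, and consider a $K_{3,n}$-minor of the reduced graph. If $\{z\}$ is a branch set, then its neighbors lie in three different branch sets on the other side. No edge of the triangle is needed, and we replace $z$ by $C_0$.

Otherwise $z$ can be removed from the model, as its neighbors are pairwise adjacent. A minimal set of edges witnessing the minor contains no triangle. So the triangle edges that are used have a common end, and we add $C_0$ to the branch set of that end. In both cases, branch sets disjoint from $N(C)\cup\{z\}$ do not change. The case $n=3$, applied to the closure, therefore gives the second assertion.
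\end{proof}

Call a strip of width three {\it clean} if every nonempty set $C$ of interior vertices satisfies $|N(C)|\ge3$, with equality only when $|C|=1$. We shall prove that a clean strip is quiet exactly when it is tame.

Write $X=\{x_1,x_2,x_3\}$ and $Y=\{y_1,y_2,y_3\}$, in any order. A {\it box} consists of five pairwise disjoint objects: a path $P$ from $x_3$ to $y_3$, paths $A,A'$ from $x_1,x_2$ to vertices $a,a'$, and connected sets $B\ni y_1$ and $B'\ni y_2$, each adjacent to both $a$ and $a'$. We say that the box is {\it beside} $P$. In this case $H\de P$ is {\it twisted}, meaning that it has disjoint paths from $\{x_1,x_2\}$ to $\{y_1,y_2\}$ with either pairing of the ends.

\begin{lemma}\label{lem:nobox}
A clean quiet strip with no box has type {\rm I}.
\end{lemma}

\begin{proof}
A {\it bridge} of a linkage is an edge outside the linkage with both ends on it, or a component of the rest of $H$ together with its incident edges. Its {\it attachments} are its vertices on the linkage. Since the strip is quiet, these lie on at most two paths. Call a bridge {\it stable} if it attaches to two paths. Choose a linkage $P_1,P_2,P_3$, with $P_i$ from $x_i$ to $y_i$, that maximizes the number of vertices off the linkage that belong to stable bridges.

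We claim that every bridge is stable. The {\it span} of an unstable bridge is the shortest subpath containing its attachments. It has an interior vertex, because $H$ is simple and clean. No interior vertex of a span is an attachment of a stable bridge, for otherwise rerouting through the unstable bridge would improve the linkage. Suppose a span exists, and take a maximal subpath of length at least two all of whose interior vertices are interior to spans. Its interior, together with the components of $H\de(P_1\cup P_2\cup P_3)$ adjacent to it, has only two neighbors. This contradiction proves the claim.

For $i<j$, let $C_{ij}$ be the cycle of the closure formed by $P_i,P_j,x^*,y^*$. Let $J_{ij}$ be its union with the bridges attaching to both $P_i$ and $P_j$. If each $J_{ij}$ can be drawn in a disc bounded by $C_{ij}$, then the closure is planar. So by the two paths theorem we may assume that $J_{12}$ has a cross $Q,Q'$ with respect to the vertices of $C_{12}$. If both paths join $P_1$ to $P_2$, there is a box beside $P_3$. Hence we may assume that $Q$ has both ends $a,b$ on $P_1$ and that $Q'$ starts in $P_1(a,b)$.

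We may also assume that $Q'$ ends on $P_2$. Indeed, if all four ends are on $P_1$, then stability gives a path from $P_2$ to the interior of $Q$ or $Q'$ that is otherwise disjoint from both and from the linkage. By symmetry it ends on $Q'$, and we reroute $Q'$ along it.

From now on $P_2$ and $P_3$ are fixed. We observe the following.

\smallskip
$(*)$ {\it The graph $H\de(P_2\cup P_3)$ does not contain a path $A$ from $x_1$ to a vertex $a$, a path $B$ from a vertex $b$ to $y_1$, and connected sets $D_1,D_2$, all disjoint, such that each $D_i$ is adjacent to $a$, to $b$, and to a vertex $w_i$ of $P_2$, where $w_1\ne w_2$.}
\smallskip

\noindent For if $w_1$ precedes $w_2$, then $A$, $P_2[x_2,w_1]$, $D_1\cup B$ and $D_2\cup P_2(w_1,y_2]$ form a box beside $P_3$.

By stability there is a path from the interior of $Q$ to $P_2\cup(Q'\de P_1)$ that is otherwise disjoint from $Q$, $Q'$ and the linkage. By $(*)$ it ends on $Q'$. This yields a {\it tripod}, by which we mean the following. There are three disjoint {\it legs}, from $x_1$ to a vertex $a$, from a vertex $b$ to $y_1$, and from a vertex $c$ to a vertex $w$ of $P_2$. There are two disjoint connected sets $D_1,D_2$, disjoint from the legs, each adjacent to $a$, $b$ and $c$. None of these objects meets $P_2\cup P_3$, except that the third leg ends at $w$.

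Choose a tripod whose legs have minimum total length. Since the strip is clean, $H\de\{a,b,c\}$ has a path from $D_1\cup D_2$ to a corner. So it has a path $R$ from $D_1$, say, to a vertex $v$ on a leg or on $P_2\cup P_3$, with no other vertex in the tripod or in $P_2\cup P_3$. There are three cases.

If $v$ is on a leg, shorten that leg to end at $v$, add the discarded part to $D_2$, and add $R\de v$ to $D_1$. This contradicts minimality. If $v\in P_2\de w$, add $R\de v$ to $D_1$ and the third leg without $w$ to $D_2$. This contradicts $(*)$. If $v\in P_3$, take as poles $P_2$, $P_3$, and the union of $D_2$ with the first two legs. Then $D_1$ extends to a leaf, a contradiction.
\end{proof}

\begin{lemma}\label{lem:box}
Let a prime quiet strip $(H,X,Y)$ have a box beside $P$, and let $U=\{x_1,x_2,y_1,y_2\}$. Then every component of $H\de P\de U$ that is adjacent to $P$ has at most one neighbor in $U$.
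\end{lemma}

\begin{proof}
Put $J=H\de P$. We first prove the following.

\smallskip
$(*)$ {\it Suppose a box beside $P$ is given, and a two-element set $S\subseteq V(A\cup A')$ separates $\{x_1,x_2\}$ from $\{y_1,y_2\}$ in $J$. Then $S=\{x_1,x_2\}$, and some box beside $P$ has $a=x_1$ and $a'=x_2$.}
\smallskip

Among the boxes beside $P$ with $S\subseteq V(A\cup A')$, choose one with $A\cup A'$ minimal. Suppose $J$ has a path $Q$ from $u\in A\de a$ to $B$ that is otherwise disjoint from the box. Then $A[x_1,u]$ meets $S$. Replacing $A,B,B'$ by $A[x_1,u]$, $B\cup(Q\de u)$ and $B'\cup A(u,a]$ contradicts minimality. By symmetry, it follows that $\{a,a'\}$ separates $\{x_1,x_2\}$ from $\{y_1,y_2\}$ in $J$. Let $L$ and $R$ be the unions of the components of $J\de\{a,a'\}$ that meet $\{x_1,x_2\}$ and $\{y_1,y_2\}$, respectively.

Suppose $H\de\{a,a'\}$ has two disjoint $(L\cup\{x_3\})$--$(R\cup\{y_3\})$ paths. Augmenting from $P$, we can choose them with $x_3$ and $y_3$ among their ends. Extend them inside $L$ and $R$ until they first reach $A\cup A'$ and $B\cup B'$. By symmetry, they reach $A\de a$ and $B$. There are two possible pairings.

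In the first, one path $Q$ joins $A\de a$ to $y_3$ and the other, $Q'$, joins $x_3$ to $B$. Then $\{a\}$ is a leaf for the poles $(A\de a)\cup Q$, $Q'\cup B$ and $A'\cup B'$. In the second, $Q$ joins $A\de a$ to $B$ and $Q'$ joins $x_3$ to $y_3$. Then the interior of $Q$ meets $P$, and so is joined along $P$ to $Q'$. This gives a leaf for the poles $A\cup B'$, $A'\cup B$ and $Q'$.

Both are impossible, so by Menger's theorem there is a separator $\{a,a',z\}$. Since $a\notin Y$ and the strip is prime, this separator is $X$. This proves $(*)$.

Apply $(*)$ with $S=\{x_1,x_2\}$. The resulting box contains a cycle $C$ through distinct vertices $x_1,b,x_2,b'$, in this order, and disjoint $V(C)$--$\{y_1,y_2\}$ paths $Q,Q'$ starting at $b,b'$. These also form a box of the reversed strip $(H,Y,X)$. By $(*)$ for that strip, $\{y_1,y_2\}$ is the only set of at most two vertices that separates $V(C)$ from $\{y_1,y_2\}$ in $J$.

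Now suppose a component $D$ of $J\de U$ has two neighbors in $U$ and a vertex $r$ adjacent to $P$. We find a leaf, always with $P$ as one of the poles. If $D$ is disjoint from $C\cup Q\cup Q'$, then $D$ is a leaf for one of the two pairings in this twisted graph. Otherwise $r$ is joined to $C$ in $J\de\{y_1,y_2\}$. By Menger's theorem, $J$ then has three disjoint $V(C)$--$\{y_1,y_2,r\}$ paths, starting at $b$, $b'$ and a third vertex $c$. By symmetry, $c$ lies on the arc $x_1b$ of $C$, possibly at $x_1$.

If the path to $r$ starts at $b$, extend the other two paths by the arcs $x_1c$ and $x_2b'$. If it starts at $b'$, use the arcs $x_1c$ and $x_2b$. If it starts at $c\ne x_1$, use the arcs $x_1b'$ and $x_2b$. In each case the path to $r$ starts inside an unused arc joining the two new poles, and so it extends to a leaf.

Finally, suppose the path to $r$ starts at $x_1$. Rename the other two paths $Q,Q'$, and let $D'\subseteq D$ be the component of $J\de(C\cup Q\cup Q')$ containing $r$. It is adjacent to $x_1$. It has a second neighbor $v$ in $C\cup Q\cup Q'$, by hypothesis if $D'=D$, and because $D$ is connected otherwise. The graph $(C\cup Q\cup Q')\de\{x_1,x_2\}$ has two components. Add $x_1$ to one that does not contain $v$, and add $x_2$ to the other. Then $D'$ is a leaf for these poles and $P$.
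\end{proof}

\begin{lemma}\label{lem:tame}
Every tame strip is quiet. Every prime clean quiet strip has one of the types {\rm I--IV}, and hence every clean quiet strip is tame.
\end{lemma}

\begin{proof}
Edges inside $X$ or inside $Y$ affect none of these properties, so we delete them. A strip of type I is quiet because $K_{3,3}$ is nonplanar, and types II and III are clearly quiet. In type IV, a linkage that avoids the edge $xy$ has no leaf, by planarity. A linkage that uses it has its other two paths in different components of $H\de\{x,y\}$, so it has no leaf either.

Links of a clean quiet strip are clean and quiet. So it remains to consider a prime clean quiet strip $(H,X,Y)$. By Lemma \ref{lem:nobox} we may assume that it has a box beside a path $P$. Let $U$ be as in Lemma \ref{lem:box}. If $x_3=y_3$, that lemma shows that a component of the interior adjacent to $x_3$ would have at most two neighbors. So there is none, and the strip has type II.

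Assume $x_3\ne y_3$. Let $W$ be the vertex set of the component of $H\de U$ containing $P$, and put $H_2=H\de W$. By Lemma \ref{lem:box}, $H_2$ is twisted. Let $H'$ be formed by the edges with an end in $W$. If a vertex $v$ met all $X$--$Y$ paths of $H'$, then both $\{v,x_1,x_2\}$ and $\{v,y_1,y_2\}$ would be separators, giving $x_3=v=y_3$. So $H'$ has two disjoint $X$--$Y$ paths with $x_3$ and $y_3$ among their ends. If one of them joined $x_3$ to $y_3$, then the interior of the other would extend inside $W$ to a leaf for a suitable pairing in $H_2$. We may therefore assume that they are $R$, from $x_3$ to $y_1$, and $R'$, from $x_1$ to $y_3$.

\smallskip
$(*)$ {\it Let $i\in\{1,2\}$, and suppose $H$ has disjoint $X$--$Y$ paths from $x_3$ to $y_1$ and from $x_i$ to $y_3$. Whenever $H_2$ has disjoint paths from $x_i$ to $y_1$ and from $x_{3-i}$ to $y_2$, the first is a single edge.}
\smallskip

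\noindent Suppose not, and call the second path $Q$. The interior of the first lies in a component of $H_2\de Q\de\{x_i,y_1\}$. As the strip is clean, this component has a neighbor on $Q$. It is then a leaf for $Q$ and the two given paths. This proves $(*)$.

By $(*)$, $x_1y_1$ is an edge, and $H_2\de\{x_1,y_1\}$ has a path $Q$ from $x_2$ to $y_2$. The path $P$ contains an $R$--$R'$ path $P'$, starting at $a'$, say. Then $\{x_1\}$, $R[x_3,a']$, $R(a',y_1]$ and $(R'\de x_1)\cup(P'\de a')$ form a box beside $Q$.

Suppose a component $D\subseteq W$ of the interior is adjacent to $x_2$ or $y_2$. By Lemma \ref{lem:box} for $Q$, it has at most one neighbor among the other four corners. So its neighbors are $x_2$, $y_2$ and exactly one of $x_3,y_3$. It is then disjoint from $P$, and contradicts Lemma \ref{lem:box} for $P$.

Consequently, with $H_3=H[W\cup\{x_1,y_1\}]$, the graph $H$ consists of $H_2$, $H_3$, and possibly the edges $x_2y_3$ and $x_3y_2$. The graphs $H_2$ and $H_3$ are both twisted, and their intersection is the edge $x_1y_1$. This situation is symmetric under exchanging the indices $2$ and $3$, and under exchanging $X$ and $Y$. The symmetric versions of $(*)$ have the same proof.

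Suppose first that neither $x_2y_3$ nor $x_3y_2$ is an edge. By $(*)$ and the two paths theorem, for $j=2,3$ the graph $H_j$ without the edge $x_1y_1$ can be drawn in a disc with $x_1,x_j,y_1,y_j$ on the boundary in this order. Place the two discs in the sphere so that they touch at $x_1$ and $y_1$, with $x_2$ and $x_3$ facing the same region. Put $x^*$ in that region and $y^*$ in the other. This shows that the strip has type IV.

Now suppose at least one of the two edges is present. If every component of the interior has three neighbors, then each is a single vertex and the strip has type III. So by symmetry we may assume that $x_2y_3$ is an edge and that some component $D$ has $N(D)=U$. Then $x_3y_2$ is not an edge, or $D$ would be a leaf for the linkage $x_1y_1,x_2y_3,x_3y_2$. Delete from $H_2$ the edges between $y_1$ and $\{x_1,x_2\}$. By $(*)$ for $i=1,2$, the remaining graph has no two disjoint paths from $\{x_1,x_2\}$ to $\{y_1,y_2\}$. So one vertex $v$ meets all such paths, and $v\in D$. Every $X$--$Y$ path of $H$ that ends at $y_2$ is one of these paths. Thus $\{v,y_1,y_3\}$ is a separator, contrary to primality.
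\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decomp}]
Start with the tree structure that has a single bag. Suppose a part $G_t$ has a separation $(U_1,U_2)$ of order three with $|U_1\de U_2|\ge2$ and $|U_2\de U_1|\ge2$. The minimal cut $U_1\cap U_2$ contains no marker, because the neighbors of a marker are pairwise adjacent. So we can split $t$ into two adjacent nodes, whose parts arise from $G_t$ by reducing $U_2\de U_1$ and $U_1\de U_2$. These parts are 3-connected and smaller than $G_t$, and they are $K_{3,n}$-free by Lemma \ref{lem:reduce}. The process ends with quasi-4-connected parts. At every stage, each side of each edge $st$ of $T$ contains a vertex of $G$ outside $V_s\cap V_t$.

Each $G_t(r,s)$ is a strip, since $G_t$ is 3-connected. It is clean, since $z_r,z_s\notin N[C]$ for every set $C$ of interior vertices. By Lemma \ref{lem:tame}, a wild vertex therefore gives a noisy strip. Given a path of $T$, reduce the set of vertices of $G$ beyond each edge of $T$ that leaves the path. The resulting graph is $K_{3,n}$-free. It contains the concatenation of the strips $G_t(r,s)$ along the path, apart from edges inside their end sets. So fewer than $n$ of these strips are noisy.
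\end{proof}

\section{A few lemmas}

The first lemma of this section draws a consequence of Lemma \ref{lem:tame} for strips that need not be clean.

\begin{lemma}\label{lem:kur}
Let $(H,X,Y)$ be a prime quiet strip with $X\ne Y$, in which some component of the interior is adjacent to every corner. Then every Kuratowski subgraph $K$ of $H$ has two branch vertices in a set of interior vertices with at most three neighbors.
\end{lemma}

\begin{proof}
We use induction on $|H|$. The hypothesis excludes types II--IV. So if the strip is clean, then $H$ is planar by Lemma \ref{lem:tame}, and there is nothing to prove. Assume it is not clean. If a connected set $C$ of interior vertices has at most two neighbors, delete $C$ and make $N(C)$ a clique. If there is no such set, then some set $C$ of at least two interior vertices has three neighbors, and we reduce it.

In both cases we obtain a smaller quiet strip $H'$. It has a linkage avoiding the new vertex $z$, if there is one, so its separators are separators of $H$. Hence it is prime. The given component has at least four neighbors, so it is not contained in $C$. What remains of it is connected in $H'$ and adjacent to every corner.

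We may assume that $C$ contains at most one branch vertex of $K$. If it contains one, then that vertex has degree three in $K$ and $|N(C)|=3$. So $H'$ has a Kuratowski subgraph with the same branch vertices, with $z$ replacing the one in $C$. By induction, two of them lie in a set $C'$ of interior vertices with at most three neighbors in $H'$. If $C'$ meets the clique $N(C)\cup\{z\}$, then $(C'\de z)\cup C$ is the required set. Otherwise $C'$ is.
\end{proof}

We make no attempt to optimize bounds. In the proofs below, ``many'' and ``long'' refer to numbers that can be made as large as the next step requires by increasing the number in the hypothesis. None of these numbers depends on the graph. The next lemma is essentially Lemma 5.1 of \cite{GJ}.

\begin{lemma}\label{lem:star}
There exists a function $f_{\ref{lem:star}}(k)$ with the following property. Let $O_1,O_2,\dots$ be $f_{\ref{lem:star}}(k)$ disjoint connected sets in a connected graph. Then there are indices $i_1<\dots<i_k$ and disjoint connected sets $O'_j\supseteq O_{i_j}$ such that either

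{\rm(1)} some vertex outside these sets is adjacent to all of them, or

{\rm(2)} $O'_j$ is adjacent to $O'_{j+1}$ for every $j<k$.
\end{lemma}

\begin{proof}
Grow the sets until they partition the vertex set, and consider the graph obtained by contracting them. A long path in this graph gives (2). Otherwise one set $Q$ is adjacent to many others. Contract these others, and take a minimal tree that has them as its leaves and has its remaining vertices in $Q$. This tree has a vertex of large degree, which gives (1), or a path through many vertices of degree at least three, which gives (2). In outcome (2), the indices are put in order by applying the Erd\H os--Szekeres theorem, merging consecutive sets, and possibly reversing the sequence.
\end{proof}

An {\it $(N,r)$-Kuratowski graph}, for $r\in\{0,1,2\}$, is made from $N$ graphs, each a $K_5$ or a $K_{3,3}$, that share $r$ vertices and are otherwise disjoint, by deleting any edge between shared vertices. Robertson and Seymour \cite[1.3]{RS} proved the following.

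\begin{theorem}\label{thm:RS}
For every $N$, every graph of sufficiently large genus has a $K_{3,N}$-minor or has an $(N,r)$-Kuratowski graph as a minor, for some $r\le2$.
\end{theorem}

We need the shared branch sets to be single vertices. A similar refinement appears in \cite{RS}; we derive the form that suits us. A {\it flower} in $G$ consists of a vertex set $A$ and disjoint connected sets $O_1,\dots,O_k$ in $G\de A$, its {\it petals}, with two properties. Every vertex of $A$ is adjacent to every petal, and each $G[O_i\cup A]$ is nonplanar once $A$ is made a clique.

\begin{lemma}\label{lem:flower}
There exists a function $f_{\ref{lem:flower}}(n,k)$ such that every $K_{3,n}$-free graph of genus at least $f_{\ref{lem:flower}}(n,k)$ has a flower with $k$ petals.
\end{lemma}

\begin{proof}
Theorem \ref{thm:RS} gives many connected sets $O_i$ and $r\le2$ trees $Q_j$, all disjoint, with between one and four chosen edges from each $O_i$ to each $Q_j$. For each $i$, a nonplanar graph results from $G[O_i]$, the trees and the chosen edges when the trees are contracted and made pairwise adjacent. Let $Q_{ij}$ be the smallest subtree of $Q_j$ containing the ends of the chosen edges from $O_i$.

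Suppose an edge $e$ of $Q_j$ lies in many $Q_{ij}$. Keep only these indices $i$ and delete $e$. There are now $r+1$ trees adjacent to many $O_i$, so $r+1\le2$. The edge added between the two trees takes the place of $e$, so the description above still holds. We may therefore assume that each edge lies in at most $c$ of the subtrees, where the number of indices is much larger than $c$.

Root each $Q_j$. If two subtrees share an edge, then one contains an edge of the other that is incident with the top vertex of the other. Each $Q_{ij}$ has at most four such edges. So the graph of pairs of indices whose subtrees share an edge has average degree at most $16c$. Passing to a large stable set, we may assume that the subtrees are edge-disjoint.

By Ramsey's theorem and the Helly property, we may assume for each $j$ that the $Q_{ij}$ have a common vertex or are pairwise disjoint. In the latter case apply Lemma \ref{lem:star} in $Q_j$. After discarding indices and enlarging the subtrees, one of two things holds for each $j$. Either the $Q_{ij}$ are disjoint except for one common vertex, which we put into $A$; or they are disjoint and consecutive ones are adjacent. The second property survives later discarding, because consecutive subtrees can be merged.

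The sets $O'_i=(O_i\cup\bigcup_jV(Q_{ij}))\de A$ are disjoint, connected, and adjacent to every vertex of $A$. If $r\le1$ or $|A|=2$, they are the petals of a flower. Otherwise the sets $O'_{2i-1}\cup O'_{2i}$ are connected. They are the petals of a flower, since $O'_{2i}$ supplies a path between $Q_{2i-1,1}$ and $Q_{2i-1,2}$.
\end{proof}

\section{Capturing long strips}

In this section and the next, $G$ is quasi-4-connected and $K_{3,n}$-free. Our goal here is Lemma \ref{lem:tube}. Together with Lemma \ref{lem:start}, it turns a large flower into a strip that meets the rest of $G$ only at its corners.

A {\it necklace} consists of a set $A$ of {\it hubs}, disjoint connected sets $B_1,\dots,B_k$ in $G\de A$ called {\it beads}, and $p\ge1$ disjoint paths called {\it threads}, such that
\begin{enumerate}[itemsep=0pt]
\item[(1)] every hub is adjacent to every bead;
\item[(2)] every thread consists of nonempty subpaths in $B_1,\dots,B_k$, in this order; and
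\item[(3)] every $G[B_i\cup A]$ is nonplanar.
\end{enumerate}
Its {\it width} is $|A|+p$, and its {\it frame} is the union of the threads and the graphs $G[B_i\cup A]$. We obtain new necklaces by merging consecutive beads, or by discarding beads at the two ends. The latter operation gives a {\it segment}. If $k\ge n$ then $|A|\le2$. In that case $G\de A$ is connected, so the beads can also be grown until they cover $G\de A$.

\begin{lemma}\label{lem:start}
There exists a function $f_{\ref{lem:start}}(n,k)$ such that, for every flower in $G$ with $f_{\ref{lem:start}}(n,k)$ petals, there is a necklace with $k$ beads, each of which contains a petal.
\end{lemma}

\begin{proof}
Since $|A|\le2$, we may apply Lemma \ref{lem:star} to the petals in $G\de A$. In outcome (1), add the new vertex to $A$ and repeat. This happens at most twice, as $G$ is $K_{3,n}$-free. Outcome (2) provides a thread. Now merge the sets in pairs. Each bead contains two of the original petals, and if the nonplanarity of one needs an edge between two hubs, then the other supplies a path in its place.
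\end{proof}

\begin{lemma}\label{lem:widen}
There exists a function $f_{\ref{lem:widen}}(k)$ with the following property. Let a necklace have $f_{\ref{lem:widen}}(k)$ beads, let $Q$ be a connected set disjoint from its frame, and let each bead $B_i$ have a neighbor $d_i\in Q$. Then, by merging beads and adding vertices of $Q$ to them, we can obtain a necklace with $k$ beads that has one additional hub or thread, lying in $Q$. Moreover, each new bead $B'$ contains an old bead $B_i$ such that either $d_i$ is the new hub, or $d_i$ lies in a connected subset of $B'\cap Q$ that is adjacent to the new hub or meets the new thread.
\end{lemma}

\begin{proof}
If $k$ of the $d_i$ coincide, take this vertex as the new hub. Otherwise many are distinct, and we apply Lemma \ref{lem:star} to them in $G[Q]$. Add $O'_j$ to $B_{i_j}$. Outcome (1) gives a hub and outcome (2) gives a thread. In every case, merge the unselected beads into selected ones.
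\end{proof}

The next lemma is the central step of the proof.

\begin{lemma}\label{lem:wide}
There exists a function $f_{\ref{lem:wide}}(n)$ such that every necklace in $G$ of width at least four has fewer than $f_{\ref{lem:wide}}(n)$ beads.
\end{lemma}

\begin{proof}
All necklaces in this proof have width at least four and at least four beads. Let $F$ be the frame of one. Any two beads are joined in $F$ by four paths that are disjoint outside these two beads. So if $|S|\le3$, then all beads disjoint from $S$ and all hubs outside $S$ lie in one component of $F\de S$, the {\it main} component. We say that $S$ {\it cuts off} a pair $q$ of vertices if both lie in $F\de S$ and neither lies in the main component. Let $\gamma(q)$ be the least size of such a set $S$, with $\gamma(q)=4$ if there is none. Put $W_i=A\cup B_{i-2}\cup\dots\cup B_{i+2}$, and call $B_{i-3},\dots,B_{i+3}$ the {\it block} at $i$.

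\smallskip
\noindent(i) {\it Let $q\subseteq B_i$. Every smallest set that cuts off $q$ is contained in $W_i$. A set that cuts off $q$ in a segment containing the block at $i$ also cuts off $q$ in the whole necklace.}
\smallskip

Suppose $S$ cuts off $q$, and let $C$ be the union of the components of $F\de S$ that meet $q$. Then $C$ contains no hub, so the beads meeting $N_F[C]$ are consecutive. Each of them meets $S$, and so $N_F[C]\subseteq W_i$. As $N_F(C)\subseteq S$ also cuts off $q$, the first assertion follows. The same argument in a segment shows that $C$ has the same neighbors in the segment as in the whole frame, which gives the second.

Fix a Kuratowski subgraph $K_i$ in each $G[B_i\cup A]$. Its {\it defect} is the sum of $4-\gamma(q)$ over all pairs $q$ of its branch vertices. This is at most $60$, and pairs containing a hub contribute nothing.

\smallskip
\noindent(ii) {\it Let $\delta\ge1$. If a sufficiently long necklace has all defects at most $\delta$, then there is a long necklace with all defects at most $\delta-1$.}
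\smallskip

Grow the beads until they cover $G\de A$; this increases no defect. Consider the indices $i=4,11,18,\dots$, whose blocks are disjoint. If $K_i$ has positive defect, choose a pair $q_i$ of its branch vertices with $\gamma_i=\gamma(q_i)\le3$. Put $F_i=F\cup G[W_i]$, and let $\cC_i$ be the family of sets $C$ such that
\[
q_i\subseteq C\subseteq W_i\de A,\qquad N_{F_i}(C)\subseteq W_i,\qquad |N_{F_i}(C)|\le\gamma_i .
\]
If $K_i$ has defect zero, let $\cC_i$ be empty. Every set $C$ with $q_i\subseteq C\subseteq W_i\de A$ has at least $\gamma_i$ neighbors in $F$. Since $|N_{F_i}(\cdot)|$ is submodular, $\cC_i$ is closed under intersection. If $\cC_i$ is nonempty, let $C_i$ be its least member. Since $G$ is quasi-4-connected, it has an edge $c_id_i$ with $c_i\in C_i$ and $d_i\notin W_i$.

Let $I_i$ be the shortest interval of beads that contains the block at $i$ and, when $\cC_i\ne\emptyset$, the vertex $d_i$. Either many of these intervals are pairwise disjoint, or many contain a common bead $B_j$. In the first case, merge beads so that each new bead contains one of the disjoint intervals. In the second case we may assume, by symmetry, that for many $i$ the block at $i$ precedes $B_j$ and $d_i$ belongs to $Q=\bigcup_{l\ge j}B_l$. Merge the beads before $B_j$ so that each contains one such block, and apply Lemma \ref{lem:widen}.

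In both cases we obtain a long necklace, with frame $F'$ say. Each of its beads contains the block at a selected index $i$, and we keep $K_i$ as its Kuratowski subgraph. The frame $F'$ contains the frame $F''$ of a segment of the old necklace, and the main component of $F''\de S$ always lies in that of $F'\de S$. By (i), a set that cuts off a pair of branch vertices of $K_i$ in $F'$ also does so in $F$. So no $\gamma(q)$ has decreased. The construction also ensures the following when $\cC_i\ne\emptyset$: the edge $c_id_i$ belongs to $F'$, and $d_i$ lies in the main component of $F'\de S$ for every $S\subseteq W_i$ with $|S|\le3$.

Suppose a set $S$ of size $\gamma_i$ still cuts off $q_i$ in $F'$. By (i), $S\subseteq W_i$. Let $C$ be the union of the components of $G[W_i]\de S$ that meet $q_i$. As $G[W_i]\subseteq F'$, the set $C$ is disjoint from the main component of $F'\de S$. So it contains no hub, and it has no $F$-neighbor in $B_{i-3}\cup B_{i+3}$. Thus $N_{F_i}(C)\subseteq S$ and $C\in\cC_i$. But then $c_i\in C$, and the edge $c_id_i$ joins $C$ to the main component. This contradiction shows that $\gamma(q_i)$ has increased, and proves (ii).

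If the lemma fails, then sixty applications of (ii) give a necklace with $7n$ beads and all defects zero. Choose $3-|A|$ of its threads, and divide it into $n$ segments of seven beads. The frame $H$ of each segment is a strip $(H,X,Y)$ of width three, where $X$ and $Y$ consist of $A$ and, respectively, the first and last vertices of the chosen threads in the segment. As $G$ is $K_{3,n}$-free, one of these strips is quiet. Let its beads be $B_1,\dots,B_7$, and write it as a concatenation of prime links $(H_j,X_{j-1},X_j)$.

The main component of $H\de X_j$ lies either before or after $X_j$. It lies after $X$ and before $Y$. So for some $j$, the main component of $H\de X_{j-1}$ lies after $X_{j-1}$ and that of $H\de X_j$ lies before $X_j$. Every bead that a chosen thread visits before reaching $X_{j-1}$ must then meet $X_{j-1}$. Hence $X_{j-1}\subseteq A\cup B_1\cup B_2\cup B_3$, and similarly $X_j\subseteq A\cup B_5\cup B_6\cup B_7$. So $B_4$ lies in the interior of $H_j$, in a component adjacent to every corner.

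By Lemma \ref{lem:kur}, two branch vertices of the Kuratowski subgraph chosen for $B_4$ lie in a set $C$ of interior vertices of $H_j$ such that $S=N_H(C)$ has size at most three. A bead disjoint from $S$ is joined to the vertices of $X\cup Y$ by paths that are disjoint outside that bead, and $|X\cup Y|\ge4$. So the main component of $H\de S$ meets $X\cup Y$, and is therefore disjoint from $C$. Thus $S$ cuts off the two branch vertices in the segment. By (i) it does so in the whole necklace, although the defect is zero.
\end{proof}

Consider a strip $(H,X,Y)$ with a fixed linkage. A {\it rib} is a connected set $R$ of interior vertices that meets every nontrivial path of the linkage, is adjacent to every vertex of $X\cap Y$, and makes $H[R\cup(X\cap Y)]$ nonplanar. A rib is joined to all the corners by paths through the interior that are disjoint outside the rib.

A {\it tube} is a connected set $T\subseteq V(G)$, together with a strip $(G[N[T]],X,Y)$ whose interior is $T$ and a linkage of this strip, such that
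\begin{enumerate}[itemsep=0pt,leftmargin=40pt]
\item[(T1)] at least two vertices of $G$ lie outside $N[T]$;
\item[(T2)] the strip has width two or is quiet;
\item[(T3)] the strip has four disjoint ribs, and it is the concatenation of two {\it halves}, each containing a rib in its interior.
\end{enumerate}
A {\it packing} is a set of tubes that are pairwise disjoint and nonadjacent.

\begin{lemma}\label{lem:tube}
There exists a function $f_{\ref{lem:tube}}(n)$ with the following property. Let $\cS$ be a packing and let $M$ be a set of at most four vertices. Let a necklace have $f_{\ref{lem:tube}}(n)$ beads, none of which is contained in a member of $\cS$. Then there is a tube $T$ containing one of these beads, such that $N(T)$ meets no member of $\cS$ and $N[T]\cap M\subseteq X\cap Y$.
\end{lemma}

\begin{proof}
We find a sufficient number of beads for each width, by downward induction. Lemma \ref{lem:wide} covers all widths from four on. So let the width be at most three. We may assume that there is no long necklace of larger width in which every bead contains one of the given beads.

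\smallskip
\noindent(i) {\it We may assume that only consecutive beads are adjacent, and that $N(B_i)\subseteq A\cup B_{i-1}\cup B_{i+1}$ for every bead except the first and the last.}
\smallskip

Grow the beads until they cover $G\de A$. Let $E_j$ be the set of pairs $(i,i')$ with $i\le j<i'$ such that $B_i$ and $B_{i'}$ are adjacent. If some $E_j$ is large, then many beads on one side of $j$ are adjacent to the union of the beads on the other side, and Lemma \ref{lem:widen} increases the width. So the sets $E_j$ have bounded size. By the sunflower lemma there are many indices $j_0<j_1<\cdots$ such that a pair in two of the sets $E_{j_s}$ lies in all of them. For each $s$, merge the beads $B_i$ with $j_{s-1}<i\le j_s$. Discard the other beads, and also the first and last merged ones. This proves (i).

Let $J$ be the subgraph of $G$ induced by the beads, and let $p$ be the number of threads. A {\it cut} is a set $S=V_1\cap V_2$ of size $p$, where $(V_1,V_2)$ is a separation of $J$ with the first bead in $V_1$ and the last in $V_2$. It has one vertex on each thread. A bead disjoint from $S$ lies on one side of the separation and meets every thread. It follows that the beads meeting $S$ are consecutive, that earlier beads lie in $V_1\de V_2$, and that later beads lie in $V_2\de V_1$.

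\smallskip
\noindent(ii) {\it Every sufficiently long interval of beads contains a cut.}
\smallskip

Otherwise the interval contains $p+1$ disjoint paths from its first bead to its last. Let $J_0$ consist of the graphs $G[B_i]$ and the threads within the interval, together with a minimal set of extra edges such that these paths exist. Between any two consecutive beads $B_j,B_{j+1}$ there is an extra edge $e$. By minimality, $J_0\de e$ has a separation $(V_1,V_2)$ of order $p$ between the end beads, and $e$ joins $V_1\de V_2$ to $V_2\de V_1$. By the reasoning just before (ii), all beads up to $B_{j-3}$ lie in $V_1\de V_2$, and all beads from $B_{j+4}$ on lie in $V_2\de V_1$.

Each of the $p+1$ paths uses exactly one element of $(V_1\cap V_2)\cup\{e\}$. So all its visits to $B_{j-3}$ precede all its visits to $B_{j+4}$. Select every seventh bead. Add to it the part of each path from its first vertex in this bead up to, but excluding, its first vertex in the next selected bead. Omitting the last selected bead, we have a long necklace with $p+1$ threads. This contradiction proves (ii).

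\smallskip
\noindent(iii) {\it Within fifteen beads of any cut that is far from the ends, there is a cut that meets no member of $\cS$.}
\smallskip

Let $T'\in\cS$. No bead lies inside $T'$, so every bead that meets $N[T']$ meets $N(T')$. There are at most six such beads. In particular, $T'$ contains no hub. Suppose a cut $S=V_1\cap V_2$ meets $T'$. By (i), $N[T']\de A$ lies in six consecutive beads. Some rib $R$ of $T'$ is disjoint from $S$, say $R\subseteq V_1\de V_2$. Consider the separation
\[
(V_1\cup(N[T']\de A),\ V_2\de T')
\]
of $J$. Its two sides intersect in $(S\de T')\cup(N(T')\cap(V_2\de V_1))$. The paths from $R$ to the corners in $V_2\de V_1$ meet $S\cap T'$ in distinct vertices, so the order has not increased. We have found a cut with fewer vertices in members of $\cS$. At most three such steps prove (iii).

By (ii) and (iii), there are cuts $S_0,S_1,\dots,S_{2n+16}$ in this order, far from the ends and from each other, that meet no member of $\cS$. For $1\le j\le n+8$, let $T_j$ be the component of $J\de(S_{2j-2}\cup S_{2j})$ containing the beads between these two cuts. Put $X=A\cup S_{2j-2}$ and $Y=A\cup S_{2j}$. By (i), $N(T_j)=X\cup Y$.

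The hubs and threads give a linkage, which has at least two paths because $G$ is 3-connected. The beads between the two cuts are ribs, and $A\cup S_{2j-1}$ divides the strip into halves as in (T3). Condition (T1) is clear. If the width is three, then fewer than $n$ of these strips are noisy. At most eight of the sets $N[T_j]\de A$ meet $M$. Any remaining $T_j$ is the required tube.
\end{proof}

\section{Quasi-4-connected graphs}

We can now establish the structure of the parts.

\begin{theorem}\label{thm:q4c}
There exists a function $f_{\ref{thm:q4c}}(n)$ such that every quasi-$4$-connected $K_{3,n}$-free graph belongs to $\cA_{f_{\ref{thm:q4c}}(n)}$.
\end{theorem}

One lemma carries out a single round of the construction, and a second bounds the number of rounds.

\begin{lemma}\label{lem:round}
There exists a function $f_{\ref{lem:round}}(n)$ with the following property. For every $D\subseteq V(G)$ with $|N(D)|\le4$, there is a packing $\cS$ of at most $f_{\ref{lem:round}}(n)$ tubes, each satisfying $N[T]\de(X\cap Y)\subseteq D$, such that $G[N[D]]\de\bigcup\cS$ has genus at most $f_{\ref{lem:round}}(n)$.
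\end{lemma}

\begin{proof}
Among all packings of tubes with $N[T]\de(X\cap Y)\subseteq D$, choose $\cS$ to cover as many vertices as possible. Suppose it does not satisfy the lemma. We first find a large flower whose petals lie in $N[D]$ and each contain an uncovered vertex.

If $G[N[D]]\de\bigcup\cS$ has large genus, Lemma \ref{lem:flower} provides one. If $\cS$ is large, the sunflower lemma gives many tubes $T\in\cS$ whose sets $N(T)$ have a common pairwise intersection $A$. Then $|A|\le2$, and the sets $N[T]\de A$ are the petals we need.

Apply Lemma \ref{lem:start}, and then Lemma \ref{lem:tube} with $M=N(D)$. We obtain a tube $T$ that contains a petal. The connected set $N[T]\de(X\cap Y)$ meets $N[D]$ and avoids $N(D)$, so it lies in $D$. Each member of $\cS$ is connected and avoids $N(T)$, so it is contained in $T$ or disjoint from $N[T]$. Replacing the members of the first kind by $T$ gives a packing that covers more vertices, a contradiction.
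\end{proof}

For each $D$, fix such a packing, and cut both halves of each of its tubes into prime links. By (T1), tubes of width three are clean, so their links have types I--IV by Lemma \ref{lem:tame}. Call a link {\it thick} if it has width two or type II and has at least two interior vertices. The genus of every other link is bounded by an absolute constant: it is planar after the deletion of at most one edge, or it has at most $6+\binom63$ vertices.

The interior $D'$ of a thick link is a {\it child} of $D$. Since $G$ is quasi-4-connected, $N(D')$ consists of four distinct vertices, namely two corners $x_1,x_2$ at one end of the link and two corners $y_1,y_2$ at the other. We record three properties.
\begin{enumerate}[itemsep=0pt,leftmargin=40pt]
\item[(C1)] $N[D']\subseteq D$.
\item[(C2)] No two vertices of $D'$ separate $\{x_1,x_2\}$ from $\{y_1,y_2\}$ in $G[N[D']]$.
\item[(C3)] $G[N[D]\de D']$ is nonplanar, and it has a path from $x_1$ to $x_2$ or from $y_1$ to $y_2$.
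\end{enumerate}
Property (C1) holds because the four corners lie on nontrivial paths of the linkage of the tube. Property (C2) holds because the link is prime. For (C3), take a rib in the half that does not contain the link, and join it to the link along the linkage.

\begin{lemma}\label{lem:depth}
Let $D_0=V(G)$, and let $D_i$ be a child of $D_{i-1}$ for $1\le i\le d$. Then $d<3f_{\ref{lem:wide}}(n)$.
\end{lemma}

\begin{proof}
By (C1), the sets $Z_i=N(D_i)$, $1\le i\le d$, are disjoint. There are at least two vertices in $D_d$ and at least two outside $N[D_1]$. So by Menger's theorem, $G[N[D_1]\de D_d]$ has four disjoint paths from $Z_1$ to $Z_d$. Each of them meets every $Z_i$ exactly once.

We claim that $J_i=G[N[D_i]\de D_{i+2}]$ is connected for $1\le i\le d-2$. Only the vertices of $Z_i\cup Z_{i+2}$ can have neighbors outside $J_i$, so every component of $J_i$ contains a subpath from $Z_i$ to $Z_{i+2}$ of one of the four paths. If a component contained just one such subpath, its two ends would separate a vertex of $Z_{i+1}$ from $D_d$, contrary to 3-connectivity. So if $J_i$ is disconnected, it has two components, each containing two subpaths. By (C3) for $D_{i+1}$, these components divide $Z_{i+1}$ into $\{x_1,x_2\}$ and $\{y_1,y_2\}$. The two vertices of $Z_{i+2}$ in the first component then contradict (C2). This proves the claim.

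The graphs $J_1,J_4,J_7,\dots$ are disjoint, and they are nonplanar by (C3). Add to each the vertices of the four paths that lie between it and the next. The result is a necklace with four threads and $\lfloor d/3\rfloor$ beads, so Lemma \ref{lem:wide} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:q4c}]
Choose $m$ at least $f_{\ref{lem:round}}(n)$, at least $6f_{\ref{lem:wide}}(n)$, and at least the absolute bound on the genus of links that are not thick. We show by induction on $h$ that $G[N[D]]\in\cA_m^{2h+1}$ whenever $D$ has at most $h$ generations of descendants.

By Lemma \ref{lem:round}, it suffices to show that every link of every tube chosen for $D$ belongs to $\cA_m^{2h}$. Links that are not thick belong to $\cA_m^0$. A thick link with interior $D'$ is obtained from a graph on at most five vertices by adding $G[N[D']]$ as a strip of width two with a single link. By induction $G[N[D']]\in\cA_m^{2h-1}$, as required. Now take $D=V(G)$ and use Lemma \ref{lem:depth}.
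\end{proof}

\section{Proving Theorem \ref{thm:main}}

It remains to show that our constructions produce no large $K_{3,n}$-minor. We represent a $K_{3,N}$-minor by three disjoint connected {\it poles} and $N$ further vertices, its {\it leaves}, each adjacent to every pole. Deleting an edge either destroys at most one leaf, or splits a pole into two pieces, one of which is adjacent to at least half of the leaves. So, as in \cite{Ding}, adding an edge to a $K_{3,p}$-free graph gives a $K_{3,2p}$-free graph.

\begin{lemma}\label{lem:tree}
Let $p\ge2$. If $G$ has a tree structure in which every part is $K_{3,p}$-free and every path has at most $m$ wild vertices, then $G$ is $K_{3,p^{m+3}}$-free.
\end{lemma}

\begin{proof}
Consider a $K_{3,N}$-minor with $N\ge4$. The nodes whose bags meet the $i$th pole form a subtree $T_i$. If two of these subtrees were disjoint, then all the leaves would lie in a single set $V_s\cap V_t$. So by the Helly property, $T'=T_1\cap T_2\cap T_3$ is nonempty and every leaf lies in a bag of $T'$. For every edge $st$ of $T'$, the set $V_s\cap V_t$ consists of one vertex from each pole.

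Let $t\in V(T')$. Because of the triangles, each pole meets $V_t$ in a set that is connected in $G_t$, and these three sets are adjacent in $G_t$ to every leaf in $V_t$. They are also adjacent to the marker $z_s$ for every neighbor $s$ of $t$ in $T'$. So the number of leaves in $V_t$ plus the degree of $t$ in $T'$ is less than $p$.

Call $t$ {\it busy} if $V_t$ contains a leaf or $t$ has degree at least three in $T'$. If $t$ is busy and $r,s$ are two of its neighbors in $T'$, then $G_t(r,s)$ is noisy. By Lemma \ref{lem:tame}, it is not tame. So every path of $T'$ has at most $m$ busy interior vertices. It follows that there are at most $p^{m+2}$ busy nodes, and $N<p^{m+3}$.
\end{proof}

\begin{lemma}\label{lem:Am}
There exists a function $f_{\ref{lem:Am}}(m,h)$ such that $\cA_m^h$ is $K_{3,f_{\ref{lem:Am}}(m,h)}$-free.
\end{lemma}

\begin{proof}
We may take $f_{\ref{lem:Am}}(m,0)=2m+3$. Suppose $\cA_m^h$ is $K_{3,p}$-free, and consider an $\cA_m^h$-strip. If it has width two, add one isolated vertex to all its links and end sets, so that the links have type II. The links are now the bags of a tree structure on a path with no wild vertex. Each part arises from a link by adding at most two vertices and twelve edges. By Lemma \ref{lem:tree}, the strip is $K_{3,q}$-free, where $q=(2^{12}p)^3$.

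Let $G$ be obtained from $G_0\in\cA_m^0$ by adding at most $m$ such strips, and let $G$ have a $K_{3,N}$-minor. Make the corners of each strip a clique, both in the strip and in $G_0$. Then $G_0$ has genus at most $31m$, and each strip is $K_{3,2^{15}q}$-free. One of these at most $m+1$ pieces contains at least $(N-6m)/(m+1)$ leaves that are not corners. These leaves have all their neighbors in that piece. Because of the cliques, each pole that meets the piece does so in a connected set. Hence $N$ is bounded in terms of $m$ and $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\cG$ is $K_{3,n}$-free, then Lemma \ref{lem:decomp} and Theorem \ref{thm:q4c} give $\cG\subseteq\cT_m$ with $m=\max\{n,f_{\ref{thm:q4c}}(n)\}$. Conversely, Lemmas \ref{lem:tree} and \ref{lem:Am} show that $\cT_m$ is $K_{3,n}$-free with $n=f_{\ref{lem:Am}}(m,m)^{m+3}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conn}]
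Part (1) follows from Theorem \ref{thm:q4c} and Lemma \ref{lem:Am}. The latter also gives the ``if'' part of (2), since $\cA'_m\subseteq\cA_m^1$.

Now let $G$ be 5-connected and $K_{3,n}$-free, and apply Lemma \ref{lem:round} with $D=V(G)$. By (T1), every nonempty subset of a tube has at least five neighbors. So all the tubes have width three. In a link of type II, III or IV, every component of the interior has at most four neighbors, so the interior is empty. Thus $G\in\cA'_m$ with $m=f_{\ref{lem:round}}(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:app}]
Take the at most $m$ tubes and their links from the preceding proof. Let $G_0$ be the graph of genus at most $m$ that remains when the tubes are deleted.

(1) A link with empty interior is a subgraph of the complete graph on its corners. If it has six corners, draw this graph as a prism with two crossing diagonals in each quadrilateral. If it has fewer, contract edges between the two triangles and remove duplicate edges. So the closure of every link has a drawing in the sphere with at most one crossing on each edge and none on the edges at $x^*$ and $y^*$. Any two cyclic orders of three objects agree up to reflection. Hence these drawings can be glued at $x^*$ and $y^*$ to give such a drawing of the whole strip. Attaching it to $G_0$ takes at most six handles.

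To count edges, add the links of a strip one at a time, with a triangle on each end set. A link with $j$ new vertices contributes at most $3j$ new edges if it has type I. If its interior is empty, then $j\le3$ and it contributes at most $3j+\binom j2\le4j$. Together with Euler's formula for $G_0$, this gives at most $4|G|+O(m)$ edges.

(2) Let $G$ be 6-connected. A link of type I is planar, and all but at most six of its vertices have degree at least six in it. By Euler's formula its maximum degree is at most $30$. In the same way, $G_0$ has maximum degree $O(m)$. Suppose a vertex $v$ lies in the end sets $X_i$ and $X_j$ of two links of a strip. Then $|X_i\cup X_j|\le5$, so by (T1) the links between these sets have no further vertices. Hence the links containing $v$, other than the first and the last, give it at most four neighbors in total. So $v$ has at most $64$ neighbors in each strip.

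(3) A tube has at most six corners, so a 7-connected graph has no tube. Thus $G$ has genus at most $m$ and minimum degree at least seven, and Euler's formula bounds $|G|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aprile} M. Aprile, S. Fiorini, G. Joret, S. Kober, M. T. Seweryn, S. Weltge and Y. Yuditsky, Integer programs with nearly totally unimodular matrices: the cographic case, arXiv:2407.09477.

\bibitem{BKMM} T. B\"ohme, K. Kawarabayashi, J. Maharry and B. Mohar, Linear connectivity forces large complete bipartite minors, {\it J. Combin. Theory Ser. B} 99 (2009), 557--582.

\bibitem{CSYZ} G. Chen, L. Sheppardson, X. Yu and W. Zang, The circumference of a graph with no $K_{3,t}$-minor, {\it J. Combin. Theory Ser. B} 96 (2006), 822--845.

\bibitem{CRS} M. Chudnovsky, B. Reed and P. Seymour, The edge-density for $K_{2,t}$ minors, {\it J. Combin. Theory Ser. B} 101 (2011), 18--46.

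\bibitem{Ding} G. Ding, Graphs without large $K_{2,n}$-minors, arXiv:1702.01355.

\bibitem{GJ} J. Geelen and B. Joeris, A generalization of the Grid Theorem, arXiv:1609.09098.

\bibitem{Hall} D. W. Hall, A note on primitive skew curves, {\it Bull. Amer. Math. Soc.} 49 (1943), 935--936.

\bibitem{ISW} F. Illingworth, A. Scott and D. R. Wood, Product structure of graphs with an excluded minor, arXiv:2104.06627.

\bibitem{GM9} N. Robertson and P. D. Seymour, Graph minors. IX. Disjoint crossed paths, {\it J. Combin. Theory Ser. B} 49 (1990), 40--77.

\bibitem{GM16} N. Robertson and P. D. Seymour, Graph minors. XVI. Excluding a non-planar graph, {\it J. Combin. Theory Ser. B} 89 (2003), 43--76.

\bibitem{RS} N. Robertson and P. Seymour, Excluding sums of Kuratowski graphs, arXiv:2405.05384.

\bibitem{RST} N. Robertson, P. Seymour and R. Thomas, Hadwiger's conjecture for $K_6$-free graphs, {\it Combinatorica} 13 (1993), 279--361.

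\end{thebibliography}

\end{document}
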